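\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\def\BC{\mathbb{C}}\def\BZ{\mathbb{Z}}\def\BN{\mathbb{N}}
\def\Zu{\mathbb{Z}_{\mathbf{u}}}\def\Fu{\mathbb{F}_{\mathbf{u}}}
\def\CA{\mathcal{A}}\def\CL{\mathcal{L}}\def\CM{\mathcal{M}}
\def\CO{\mathcal{O}}\def\CR{\mathcal{R}}\def\CS{\mathcal{S}}
\def\fZ{\mathfrak{Z}}\def\ofZ{\overline{\mathfrak{Z}}}
\def\sT{\mathsf{T}}\def\bd{\mathbf{d}}\def\bz{\mathbf{z}}\def\oq{\overline{q}}
\def\bla{{\boldsymbol{\lambda}}}\def\bmu{{\boldsymbol{\mu}}}
\def\blamu{{\bla\backslash\bmu}}\def\sq{\square}
\def\uu{U_q(\dot{\mathfrak{gl}}_{m|n})}
\def\Sym{\mathrm{Sym}}\def\Id{\mathrm{Id}}\def\vac{|\emptyset\rangle}
\def\Kint{K^{\mathrm{int}}}\def\Kprop{K^{\mathrm{prop}}}

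\begin{document}

\title[Kuznetsov's conjecture for $\mathfrak{gl}_{m|n}$]{Affine Laumon spaces with potential and Kuznetsov's conjecture for $\mathfrak{gl}_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} identified the localized equivariant $K$--theory of affine Laumon spaces with the universal Verma module of quantum affine $\mathfrak{gl}_N$. We extend this theorem to $\mathfrak{gl}_{m|n}$, for all $m+n\geq 2$ and all parity sequences, using the critical $K$--theory of a chainsaw quiver with potential. We also prove it without localization. As a consequence, $K$--theory with proper supports specializes to the Verma module at every lowest weight and every level, whenever $q^4\neq 1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Affine Laumon spaces are moduli spaces of framed parabolic sheaves of rank $N$ on $\mathbb{P}^1\times\mathbb{P}^1$. Building on \cite{BF} and \cite{T}, Negu\c{t} \cite{N1} proved Kuznetsov's conjecture that their localized equivariant $K$--theory is the universal Verma module of $U_q(\dot{\mathfrak{gl}}_N)$, with the root generators acting by correspondences. Shen \cite{S} then showed that the non-localized $K$--theory specializes to the contragredient Verma module away from the critical level.

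We treat the superalgebras $\mathfrak{gl}_{m|n}$. Let $N=m+n\geq 2$, and fix a parity sequence $s_1,\dots,s_N$ consisting of $m$ signs $+1$ and $n$ signs $-1$ in any order. In Subsection \ref{sub:quiver} we attach to it smooth varieties $\CM_\bd$, $\bd\in\BN^N$, each carrying an action of a torus $\sT$ and an invariant function $W$. Consider the Grothendieck groups of equivariant matrix factorizations:
$$
\Kint=\bigoplus_{\bd}K_\sT(\CM_\bd,W),\qquad K=\Kint\otimes_{\Zu}\Fu
$$
where $\Zu=\BZ[q^{\pm1},\oq^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}]=K_\sT(\mathrm{pt})$ has fraction field $\Fu$.

\begin{theorem}\label{thm:main}
For every parity sequence, $\uu$ acts geometrically on $K$, and $K$ is isomorphic to its universal Verma module.
\end{theorem}

If $n=0$, the critical locus of $W$ is the affine Laumon space, and dimensional reduction identifies $\Kint$ with its usual $K$--theory. This is the case proved in \cite{N1}. The case $m=n$ is included in Theorem \ref{thm:main}. The correspondences which give the action are described in Theorem \ref{thm:geom}. They produce the root generators multiplied by certain powers of $q-q^{-1}$, which we denote by $\tilde e_{[i;j)},\tilde f_{[i;j)}$.

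Our second result removes the localization. Let $\Kprop\subset\Kint$ be the span of the matrix factorizations with proper support.

\begin{theorem}\label{thm:int}
The $\Zu$--module $\Kint$ is free. The submodule $\Kprop$ is preserved by all $\tilde e_{[i;j)},\tilde f_{[i;j)}$, and the PBW vectors $\tilde e_\bla\vac$ form a $\Zu$--basis of it. The Euler pairing between $\Kprop$ and $\Kint$ is perfect in each degree.

Moreover, for any homomorphism $\Zu\to\Bbbk$ to a commutative ring in which $q^4-1$ is invertible, $\Kprop\otimes\Bbbk$ is the Verma module of $\uu$ over $\Bbbk$, and $\Kint\otimes\Bbbk$ is its graded dual.
\end{theorem}

Thus all lowest weights, all levels and all characteristics are allowed, as are roots of unity with $q^4\ne1$. The action on the dual is by the adjoint operators. We invert $q^4-1$ only in order to compare with the RTT presentation. We consider only one-dimensional framing spaces, and prove nothing about the $W$--superalgebras expected for larger framings.

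Our quiver is a framed version of the quiver with potential of the threefold $xy=z^mw^n$ (see \cite{LY}). Framings of this kind, which generalize the chainsaw quiver of \cite{FR}, appear in \cite{BR}, together with conjectures relating their cohomology to vertex algebras. Quantum loop algebras and Yangians act on critical $K$--theory and cohomology in \cite{VV} and \cite{COZZ}. For quivers with potential and shuffle algebras in the super case, see \cite{N3} and \cite{NT}. Diagrams like those which index our fixed points appear in the Fock modules of \cite{BM}.

We adapt the shuffle elements and the two types of correspondences from \cite{N1} and \cite{N2}. In \cite{N1}, the relations between root generators come from the embedding of the quantum affine algebra into the shuffle algebra constructed in \cite{N2}. We prove them directly on $K$, by a rigidity argument in the style of \cite{Ok}. The triangular matrix used there is analogous to the one relating the two coproducts in \cite{GTW}. For Theorem \ref{thm:int}, we borrow from \cite{S} the idea of pairing PBW vectors with classes supported on attracting sets.

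\section{The quantum affine and shuffle algebras}

\subsection{}
Extend $s_i$ periodically to $i\in\BZ$, write $\equiv$ for congruence modulo $N$, and set:
$$
q_i=s_iq^{s_i},\qquad \hbar=q-q^{-1}=q_i-q_i^{-1},\qquad \theta_i=\hbar/q_i=1-q_i^{-2}
$$
We put $u_{i+N}=u_i/\oq$ and $p_i=u_{i-1}/u_i$, so that $p_{i+N}=p_i$.

An \textbf{arc} $[i;j)$ is a pair of integers $i<j$, up to simultaneous translation by $N$. Its length is $j-i$, and its degree in $\BN^N$ counts the residues of $i,\dots,j-1$. It is \textbf{odd} if $s_i\neq s_j$, and even otherwise.

Let $\bla=(\lambda^1,\dots,\lambda^N)$ be a tuple of Young diagrams. The box $(x,y)$ in column $x\geq0$ and row $y\geq0$ of $\lambda^k$ has \textbf{color} $k+y$ modulo $N$. Thus a column of height $h$ in $\lambda^k$ is an arc $[k;k+h)$. We call $\bla$ \textbf{admissible} if no odd arc occurs twice among its columns. The letters $\bla,\bmu$ will always denote admissible tuples, and $\bla\vdash\bd$ means that $\bla$ has $d_i$ boxes of color $i$.

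\subsection{}
In terms of $\BZ\times\BZ$ matrix units, the Perk--Schultz $R$--matrix \cite{PS} is:
$$
\CR=\sum_{a,b}q_a^{\delta_{a\equiv b}}E_{aa}\otimes E_{bb}+\hbar\sum_{a\equiv b,\ r\geq1}E_{a,a+r}\otimes E_{b+r,b}
$$
The usual spectral parameter is the shift of indices by $N$. It satisfies the Yang--Baxter equation $\CR_{12}\CR_{13}\CR_{23}=\CR_{23}\CR_{13}\CR_{12}$.

\begin{definition}
The algebra $\uu$ is generated over $\BZ[q^{\pm1},(q^4-1)^{-1}]$ by a central unit $c$, commuting units $\psi_i$ with $\psi_{i+N}=c\psi_i$, and elements $e_{[i;j)},f_{[i;j)}$ for all arcs. Put $e_{[i;i)}=f_{[i;i)}=1$, and form triangular matrices by $L^+_{ij}=e_{[i;j)}\psi_i$ and $L^-_{ji}=f_{[i;j)}\psi_i^{-1}$ for $i\leq j$. The relations are:
\begin{equation}\label{eqn:rtt}
\CR L_1^\pm L_2^\pm=L_2^\pm L_1^\pm\CR,\qquad \CR L_1^+L_2^-=L_2^-L_1^+\CR
\end{equation}
\end{definition}

This is the RTT presentation with central charge (compare \cite{RS}, \cite{N2}), with the Koszul signs absorbed into the $q_i$. To restore them, write $s_i=(-1)^{|i|}$ and give $L^\pm_{ij}$ parity $|i|+|j|$. On a graded module with parity operator $\Pi$, relations \eqref{eqn:rtt} are equivalent to the super RTT relations for $\Pi^{|i|}L^\pm_{ij}$.

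The first relation in \eqref{eqn:rtt} implies that conjugation by $\psi_a$ multiplies $e_{[i;j)}$ by $q_a^{\delta_{a\equiv j}-\delta_{a\equiv i}}$, and $f_{[i;j)}$ by the inverse scalar. Given this, the second relation is equivalent to:
\begin{multline}\label{eqn:mixed}
f_{[k;l)}e_{[i;j)}+\theta_k\sum_{r\equiv j-k}f_{[k+r;l)}\frac{\psi_k}{\psi_{k+r}}e_{[i;j-r)}\\
=e_{[i;j)}f_{[k;l)}+\theta_i\sum_{r\equiv l-i}e_{[i+r;j)}\frac{\psi_{i+r}}{\psi_i}f_{[k;l-r)}
\end{multline}
where $1\leq r\leq\min(j-i,l-k)$.

\subsection{}
For $\Bbbk$ as in Theorem \ref{thm:int}, the \textbf{Verma module} $M_\Bbbk$ is generated by a vector $\vac$ of degree $0$, subject to $f_{[i;j)}\vac=0$ and to the case $\bd=0$ of:
\begin{equation}\label{eqn:psi}
\psi_i=\frac{q_1\cdots q_i}{u_i}\,q_i^{d_{i-1}-d_i}\quad(1\leq i\leq N),\qquad c=q_1\cdots q_N\oq\qquad\text{in degree }\bd
\end{equation}
The universal Verma module is $M_{\Fu}$. Let $e_\bla$ be the product of the $e_{[i;j)}$ over the columns of $\bla$, ordered so that the columns of $\lambda^1$ act first (from left to right), then those of $\lambda^2$, and so on. Define $f_\bla$ likewise.

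Let $\gamma_a=1$ if $s_a=s_{a+1}$ and $\gamma_a=\frac32$ otherwise, and put $\gamma_{ij}=\gamma_i+\dots+\gamma_{j-1}$. We set:
$$
\tilde e_{[i;j)}=\hbar^{\lfloor\gamma_{ij}\rfloor}e_{[i;j)},\qquad \tilde f_{[i;j)}=\hbar^{\lfloor-\gamma_{ij}\rfloor}f_{[i;j)}
$$
and define $\tilde e_\bla$ accordingly.

\begin{proposition}\label{prop:verma}
(a) The vectors $e_\bla\vac$ span $M_\Bbbk$.

(b) Let $V$ be an $\BN^N$--graded $\Fu$--vector space with $\dim V_\bd=\#\{\bla\vdash\bd\}$. Suppose that operators $e_{[i;j)},f_{[i;j)}$ of degrees $\pm[i;j)$ satisfy \eqref{eqn:mixed}, with $\psi_i$ given by \eqref{eqn:psi}. Then they satisfy all of \eqref{eqn:rtt}, and $V\cong M_{\Fu}$.
\end{proposition}

\begin{proof}
(a) By \eqref{eqn:mixed}, products of $e$'s applied to $\vac$ span. For $j-i\leq l-k$, relation \eqref{eqn:rtt} expresses
$$
q_i^{\delta_{i\equiv k}}L^+_{ij}L^+_{kl}-q_j^{\delta_{j\equiv l}}L^+_{kl}L^+_{ij}
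$$
through products of lengths $j-i-r$ and $l-k+r$ with $r\geq1$. So we may reorder any product, modulo products with a larger sum of squared lengths. Taking $(k,l)=(i,j)$ odd also removes repeated odd arcs, since $q_i-q_j=\pm(q+q^{-1})$ is invertible. Descending induction on this sum proves (a).

(b) Let $\vac$ span $V_0$, and let $\ell(\bla)$ be the number of columns. Compute $\langle\emptyset|f_\bmu e_\bla\vac$ by moving the $f$'s to the right. Each correction term in \eqref{eqn:mixed} carries a factor $\hbar$, and eliminates at most one $e$ and at most one $f$. The result is therefore divisible in $\Zu$ by $\hbar^{\max(\ell(\bla),\ell(\bmu))}$. Both factors are eliminated at once only if they correspond to the same arc $[i;j)$, in which case they are replaced by $\theta_i(\psi_j/\psi_i-\psi_i/\psi_j)$.

It follows that at $q=1$, the matrix $\hbar^{-\ell(\bmu)}\langle\emptyset|f_\bmu e_\bla\vac$ is block triangular with respect to $\ell$, and its diagonal blocks are diagonal. At $q=1$, the element $\psi_j/\psi_i$ commutes with $e_{[i;j)}$ for even arcs, so the contributions of repeated arcs add up. Hence each diagonal entry is a non-zero integer times $\prod(u_i/u_j-u_j/u_i)$, and the matrix is invertible. By the dimension assumption, the $e_\bla\vac$ form a basis of $V$, and every non-zero graded subspace stable under the $f$'s contains $\vac$.

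Let $D^\pm=\CR L_1^\pm L_2^\pm-L_2^\pm L_1^\pm\CR$. The second relation in \eqref{eqn:rtt} and the Yang--Baxter equation give:
$$
\CR_{23}\CR_{13}D^+_{12}L_3^-=L_3^-D^+_{12}\CR_{13}\CR_{23},\qquad
\CR_{12}\CR_{13}L_1^+D^-_{23}=D^-_{23}L_1^+\CR_{13}\CR_{12}
$$
All sums are finite, by triangularity in the first and third factors. The entries of $D^\pm$ of degree $0$ vanish because $\psi_{i+N}=c\psi_i$. Thus the images of the entries of $D^+$ span an $f$--stable graded subspace without $\vac$, and the common kernel of the entries of $D^-$ is an $e$--stable subspace containing $\vac$. So $D^\pm=0$, and the resulting surjection $M_{\Fu}\to V$ is bijective by (a).
\end{proof}

\subsection{}
For variables $z,w$ of colors $a,b$, let $\zeta(z,w)$ be the product of those of the following factors which apply (two of them may apply if $N=2$):
\begin{align*}
\zeta^X(z,w)&=\frac1{z-w}\prod_{s\in\{s_a,s_{a+1}\}}(q^sz-q^{-s}w)&&\text{if }b\equiv a\\
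\zeta^Y(z,w)&=p_bz-w/p_b&&\text{if }b\equiv a+1\\
\zeta^Z(z,w)&=p_aq_aw-z/(p_aq_a)&&\text{if }b\equiv a-1
\end{align*}
The set $\{s_a,s_{a+1}\}$ has one or two elements. We extend $\zeta$ multiplicatively to sets of variables. Note that $\zeta(z,w)/\zeta(w,z)$ has finite non-zero limits at $z=0$ and $z=\infty$.

Let $\Sym$ be the sum over color-preserving permutations. The \textbf{shuffle product} of color-symmetric functions over $\Fu$, of degrees $\bd$ and $\bd'$, is:
$$
R*R'=\frac1{\bd!\,\bd'!}\,\Sym\big[R(\bz)R'(\bz')\zeta(\bz,\bz')\big]
$$
Let $\CA$ be the algebra generated by Laurent polynomials in one variable. For a Laurent polynomial $g(z_i,\dots,z_{j-1})$, where $z_a$ has color $a$, define the \textbf{chains}:
\begin{align*}
S_{[i;j)}[g]&=\Sym\left[\frac{g\prod_{i\leq a<b<j}\zeta(z_b,z_a)}{\prod_{i<a<j}\big(1-z_a/(p_a^2q_a^2z_{a-1})\big)}\right]\\
T_{[i;j)}[g]&=\Sym\left[\frac{g\prod_{i\leq a<b<j}\zeta(z_a,z_b)}{\prod_{i<a<j}\big(1-p_a^2z_{a-1}/z_a\big)}\right]
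\end{align*}
The displayed denominators will be called \textbf{links}. Each link cancels a factor $\zeta^Z$ (in $S$) or $\zeta^Y$ (in $T$), up to a monomial. If $g$ is divisible by a link, the chain is a sum of products of two shorter chains. The following is proved in the Appendix.

\begin{proposition}\label{prop:chains}
All chains lie in $\CA$.
\end{proposition}

\section{Laumon spaces with potential}

\subsection{}\label{sub:quiver}
Take vector spaces $V_a$ of dimension $d_a$, for $a\in\BZ/N\BZ$, and the following linear maps. The last row lists characters of the torus $\sT$ with coordinates $q,\oq,u_1,\dots,u_N$.
$$
\begin{array}{c|c|c|c|c}
X^s_a,\ s\in\{s_a,s_{a+1}\}&Y_a&Z_a&A_a&B_a\\
V_a\to V_a&V_{a-1}\to V_a&V_a\to V_{a-1}&\BC\to V_a&V_{a-1}\to\BC\\
q^{2s}&p_a^2&(p_aq_a)^{-2}&1&(p_aq_a)^2
\end{array}
$$
A collection is \textbf{stable} if the vectors $A_a$ generate $V=\bigoplus V_a$ under $X,Y,Z$. Let $\CM_\bd$ be the quotient of the stable locus by the free action of $\prod GL(V_a)$. It is smooth, and projective over the affine quotient. Functions on the latter are generated by traces of cycles and by the $B_a\pi A_k$, for paths $\pi$ in $X,Y,Z$.

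The torus rescales the arrows. Our convention is that a matrix entry of an arrow of character $\omega$, from a line of weight $\chi$ to a line of weight $\chi'$, has weight $\omega\chi/\chi'$ as a function. The framing lines $\BC$ have weight $1$. The following function is invariant:
$$
W=\sum_a s_a\,\mathrm{Tr}\,Z_a\big(X_a^{s_a}Y_a-Y_aX_{a-1}^{s_a}+A_aB_a\big)-\sum_{s_a\neq s_{a+1}}s_a\,\mathrm{Tr}\,X_a^+X_a^-
$$
When $s_a=s_{a+1}$, use $X_a^{-s_a}$ as an abbreviation for $Y_aZ_a$. Then $dW=0$ reads:
\begin{equation}\label{eqn:crit}
\begin{gathered}
Y_aZ_a=X_a^{-s_a},\qquad Z_aY_a=X_{a-1}^{-s_a},\qquad Z_aX_a^\pm=X_{a-1}^\pm Z_a\\
Z_aA_a=0,\qquad B_aZ_a=0,\qquad Y_aX_{a-1}^s-X_a^sY_a=\delta_{s,s_a}A_aB_a
\end{gathered}
\end{equation}

\subsection{}
Let $\sT'\subset\sT$ be the subtorus $q=1$. At a $\sT'$--fixed point, $V=\bigoplus_{k=1}^N\bigoplus_{y\in\BZ}V^{k,y}$. Here $V^{k,y}\subset V_{k+y}$ is spanned by the images of $A_k$ under paths with $y$ more $Y$'s than $Z$'s, and has weight $u_k^2/u_{k+y}^2$. The maps $B$ vanish on $V^{k,y}$ unless $y=-1$. On $V^{k,\bullet}$, we call $X^{-s_k}$ and the $Z_a$ with $s_a=s_k$ \textbf{passive}. The other arrows $X,Y,Z$ are \textbf{active}.

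\begin{proposition}\label{prop:fixed}
The critical scheme of $W$ on $\CM_\bd^{\sT'}$ is a disjoint union of affine spaces $\mathbb{A}_\bla$, $\bla\vdash\bd$, which lie in distinct components $F_\bla$ of $\CM_\bd^{\sT'}$. The passive arrows vanish on $\mathbb{A}_\bla$. The critical scheme of $W$ on $\CM^\sT_\bd$ consists of one reduced point in each $\mathbb{A}_\bla$, which we denote by $\bla$.
\end{proposition}

\begin{proof}
Since $W$ is invariant, its critical scheme on a fixed locus is the fixed part of the scheme \eqref{eqn:crit}. Consider a $\sT'$--fixed solution over any base ring. Fix $k$ and put $v_{x,y}=Y^y(X_k^{s_k})^xA_k$ for $x,y\geq0$. As $B$ kills these vectors, \eqref{eqn:crit} gives successively:
\begin{equation}\label{eqn:moves}
\begin{gathered}
X^{s_k}v_{x,y}=v_{x+1,y},\qquad Zv_{x,0}=0,\qquad X^{-s_k}v_{x,y}=0\\
Zv_{x,y}=\begin{cases}0&\text{if }s_{k+y}=s_k\\ v_{x+1,y-1}&\text{if }s_{k+y}\neq s_k\end{cases}
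\end{gathered}
\end{equation}
By stability these vectors span $V$. So $V^{k,y}=0$ for $y<0$, while for $y\geq0$ it is the quotient of the polynomial ring in $\xi=X^{s_k}$ by a monic polynomial $g_y$. The map $Y$ is well defined if and only if $g_y\mid g_{y-1}$. For an odd arc $[k;k+y)$, the map $Z$ is well defined if and only if $g_{y-1}\mid\xi g_y$. All such polynomials give solutions of \eqref{eqn:crit}.

Thus $g_{y-1}/g_y$ is an arbitrary monic polynomial for even arcs, and is $1$ or $\xi$ for odd arcs. The degrees of the $g_y$ are the row lengths of an admissible tuple, and the free coefficients are coordinates on $\mathbb{A}_\bla$. They have non-trivial $\sT$--weights, which proves the last claim.
\end{proof}

\subsection{}\label{sub:bonds}
At the point $\bla$, the space $V$ has a basis indexed by the boxes, with weights:
$$
\chi_\sq=q_k^{2x}\,p_{k+1}^2\cdots p_{k+y}^2\qquad\text{for }\sq=(x,y)\in\lambda^k
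$$
Distinct boxes of the same color have distinct weights. A \textbf{bond} is a matrix entry of $X$, $Y$ or $Z$ of weight $1$. Bonds join boxes of the same $\lambda^k$, as follows:
$$
\begin{array}{ll}
\text{active:}&(x,y)\xrightarrow{X}(x+1,y),\quad(x,y)\xrightarrow{Y}(x,y+1),\quad(x,y)\xrightarrow{Z}(x+1,y-1)\\[2pt]
\text{passive:}&(x+1,y)\xrightarrow{X}(x,y),\quad(x+1,y)\xrightarrow{Z}(x,y-1)
\end{array}
$$
Each occurs whenever an arrow of that type exists in row $y$. Admissible tuples are exactly the finite sets of boxes which contain the source of an active bond whenever they contain its target. The target of a passive bond is joined to its source by a path of active bonds.

The component of $\CM_\bd^\sT$ through $\bla$ parametrizes values of the bonds and of the $A_k$, modulo rescaling of the boxes. On it, $W$ is linear in the passive bonds. Let $n_\bla$ be their number, and let $\Lambda_\bla$ be their zero locus. By Proposition \ref{prop:fixed}, the Hessian is a perfect pairing between $\Lambda_\bla$ and the passive directions. Hence:
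\begin{equation}\label{eqn:half}
\dim\Lambda_\bla=n_\bla
\end{equation}

\subsection{}\label{sub:critk}
We recall some facts about $K_\sT(X,W)$, for a smooth quasi-projective $X$. See \cite[Section 2]{VV} for the foundations.

\begin{enumerate}
\item There are pull-backs, proper push-forwards and tensor products, with their usual properties. The group is generated by equivariant coherent sheaves on $W^{-1}(0)$, and vector bundles on this hypersurface have class $0$. Every matrix factorization is supported in the critical locus, and the group depends only on an invariant open neighborhood of that locus.

\item Restriction to $X^\sT$ is an isomorphism over $\Fu$, and the usual localization formula for push-forwards holds. This follows from (1), Thomason's localization theorem on $W^{-1}(0)$, and the self-intersection formula.

\item If $W$ has finitely many critical points, restriction to their formal neighborhoods is fully faithful with dense image \cite{Or}, hence injective on non-equivariant Grothendieck groups \cite{Th}. At a non-degenerate critical point in even dimension, the local group is $\BZ$. It is generated by any smooth half-dimensional subvariety on which $W=0$ \cite{Kn}.

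\item Let $F$ be a fixed component of a cocharacter of $\sT$, whose attracting set $F^+$ is closed. Then $K_\sT(F,W)\to K_\sT(X,W)\to K_\sT(X\backslash F^+,W)\to0$ is exact. This follows from the window theorem \cite[Theorem 2.10, Amplification 2.11]{HL} in its version for factorizations (\cite{BFK}, \cite[Proposition 2.1]{P}). We use it only to show that $\Kint$ has no torsion.
\end{enumerate}

By (2) and (3), $K$ has a basis $|\bla\rangle$, characterized by the property that $|\bla\rangle$ restricts to $[\CO_{\Lambda_\bla}]$ on the $\sT$--fixed locus.

The \textbf{Euler pairing} is $(\alpha,\beta)=\chi(\alpha\otimes\beta)$, where one differential of $\beta$ is negated to obtain a factorization of $-W$. It lies in $\Zu$ if $\alpha\in\Kprop$ and $\beta\in\Kint$. For $W=xy$, a coordinate axis pairs with itself to $-1$. So localization gives:
\begin{equation}\label{eqn:euler}
(\alpha,\beta)=\sum_\bla(-1)^{n_\bla}\frac{\langle\bla|\alpha\rangle\langle\bla|\beta\rangle}{\wedge'(T_\bla^\vee)},\qquad\text{where }\wedge'\Big(\sum a_\omega\omega\Big)=\prod_{\omega\neq1}(1-\omega)^{a_\omega}
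\end{equation}
The cotangent character $T^\vee_\bla$ of $\CM_\bd$ is the sum of the weights of the entries of all arrows, minus those of the entries of $\bigoplus\mathfrak{gl}(V_a)$. We call the latter gauge entries.

\subsection{}
For $z$ of color $a$, put:
$$
\tau_+(z)=p_{a+1}q_{a+1}z-(p_{a+1}q_{a+1})^{-1},\qquad\tau_-(z)=z-1
$$
Each linear factor of $\zeta(z,w)$ is a signed monomial times $1-\omega$, where $\omega$ is the weight of an entry from $z$ to $w$. The denominator corresponds to the gauge entry. In the same way, $\tau_+$ and $\tau_-$ correspond to entries of $B$ and $A$. A prime on a product means that the factors $1-\omega$ with $\omega=1$ are deleted, while the monomials are kept.

Let $\bmu\subset\bla$, and let $R$ be a shuffle product of chains, of the same degree as $\blamu$. Thus $R$ is the symmetrization of a single summand, in which we cancel the links. A \textbf{labeling} is a color-preserving bijection between its variables and the boxes of $\blamu$. It \textbf{forbids} an entry if the corresponding factor occurs in the summand. It is \textbf{allowed} if it forbids no active bond. The following is proved in the Appendix.

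\begin{proposition}\label{prop:eval}
An allowed labeling forbids all passive bonds within $\blamu$. If there are $r$ of these, and $x(\sq)$ denotes the column of $\sq$, then the limit
$$
R(\blamu):=\lim_{\varepsilon\to1}(1-\varepsilon)^{-r}R(\dots,\chi_\sq\varepsilon^{x(\sq)},\dots)_{\sq\in\blamu}
$$
exists. It equals the sum over all allowed labelings of the primed value of the summand.
\end{proposition}

Write $\chi_\bmu$ for the set of weights of the boxes of $\bmu$. For $R\in\CA$, define operators $R^\pm$ on $K$ whose only non-zero coefficients are the following, for $\bmu\subset\bla$:
\begin{align}
\langle\bla|R^+|\bmu\rangle&=R(\blamu)\sideset{}{'}\prod_{\sq\in\blamu}\tau_+(\chi_\sq)\zeta(\chi_\sq,\chi_\bmu)\label{eqn:plus}\\
\langle\bmu|R^-|\bla\rangle&=\frac{\mathsf N_\bmu}{\mathsf N_\bla}\langle\bla|R^+|\bmu\rangle\label{eqn:minus}
\end{align}
where:
$$
\mathsf N_\bla=(-1)^{n_\bla}\sideset{}{'}\prod_{\sq\neq\sq'\in\bla}\zeta(\chi_\sq,\chi_{\sq'})\ \sideset{}{'}\prod_{\sq\in\bla}\tau_+(\chi_\sq)\tau_-(\chi_\sq)
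$$
An allowed labeling for $R_1*R_2$ amounts to an admissible intermediate shape, together with allowed labelings for $R_1$ and $R_2$. Therefore $(R_1*R_2)^+=R_1^+R_2^+$ and $(R_1*R_2)^-=R_2^-R_1^-$. We set:
\begin{equation}\label{eqn:roots}
e_{[i;j)}=S_{[i;j)}[1]^+,\qquad f_{[i;j)}=\theta_i\cdots\theta_{j-1}\,T_{[i;j)}[1]^-
\end{equation}
and abbreviate $e_a=e_{[a;a+1)}$.

\subsection{}
Let $\psi_i$ act on $K$ by \eqref{eqn:psi}. For $w$ of color $a$, define:
$$
\Psi_a(w)|\bla\rangle=\frac{\tau_+(w)\zeta(w,\chi_\bla)}{\tau_-(w)\zeta(\chi_\bla,w)}|\bla\rangle
$$
Taking leading terms gives $\Psi_a(\infty)=\psi_{a+1}/\psi_a=\Psi_a(0)^{-1}$.

\begin{proposition}\label{prop:comm}
For $R\in\CA$, we have:
\begin{equation}\label{eqn:comm}
[R^-,e_a]=(\mathrm{CT}_{w=\infty}-\mathrm{CT}_{w=0})\left(\frac{R(w,\bz)}{\zeta(w,\bz)}\right)^-\Psi_a(w)
\end{equation}
Here $w$ is substituted for one variable of color $a$ (the result is $0$ if there is none), and $\mathrm{CT}$ is the constant term of the expansion.
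\end{proposition}

\begin{proof}
Moving $\Psi_a(w)$ to the right past the removal of a box of weight $z$ produces the factor $\zeta(z,w)/\zeta(w,z)$. The Leibniz rule therefore reduces us to the case when $R=g(z)$ has one variable. It also shows that the coefficients of the expansions lie in $\CA$.

Suppose $\bla=\bmu\sqcup\sq$, and let $\chi=\chi_\sq$. The integer $r=n_\bla-n_\bmu$ counts the passive bonds starting at $\sq$, so it depends only on $\sq$. We have:
$$
\langle\bla|g^+|\bmu\rangle=g(\chi)\,[\tau_+(\chi)\zeta(\chi,\chi_\bmu)]',\qquad
\langle\bmu|g^-|\bla\rangle=\frac{(-1)^rg(\chi)}{[\tau_-(\chi)\zeta(\chi_\bmu,\chi)]'}
$$
Adding a box commutes with removing a different box, since the two extra factors of $\zeta$ cancel. So the commutator is diagonal.

In $\Psi_a(w)|_\bmu$, with $a$ the color of $\sq$, the numerator has $r$ factors $1-w/\chi$. By \eqref{eqn:half}, the denominator has $r+1$ factors $1-\chi/w$. Hence:
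$$
\langle\bmu|g^-|\bla\rangle\langle\bla|e_a|\bmu\rangle=\underset{w=\chi}{\mathrm{Res}}\ g(w)\Psi_a(w)|_\bmu\frac{dw}w=-\underset{w=\chi}{\mathrm{Res}}\ g(w)\Psi_a(w)|_\bla\frac{dw}w
$$
because $\zeta(w,\chi)/\zeta(\chi,w)=-1$ at $w=\chi$. By the residue theorem, it remains to show that $\Psi_a|_\bla$ has poles only at weights of addable or removable boxes.

Let $\lambda_y$ be the row lengths of $\lambda^k$, take $y\geq0$ with $k+y\equiv a$, and write $[x]$ for the weight of the box $(x,y)$. After telescoping, the part of the divisor of $\Psi_a$ along this row is $D+D'$, where:
$$
D=\begin{cases}[\lambda_{y-1}]-[\lambda_y]&\text{if }s_a=s_k\\(\lambda_{y-1}-\lambda_y)([\lambda_y-1]-[\lambda_y])&\text{if }s_a\neq s_k\end{cases}
$$
$$
D'=\begin{cases}[\lambda_{y+1}-1]-[\lambda_y-1]&\text{if }s_{a+1}=s_k\\(\lambda_y-\lambda_{y+1})([\lambda_y]-[\lambda_y-1])&\text{if }s_{a+1}\neq s_k\end{cases}
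$$
The term $[\lambda_{-1}]$ is omitted, and the row $y=-1$ contributes only a zero. The differences of row lengths which appear are $0$ or $1$. So there is a pole at $[\lambda_y]$ (resp. $[\lambda_y-1]$) exactly when adding (resp. removing) that box preserves admissibility.
\end{proof}

\begin{proposition}\label{prop:mixed}
The operators \eqref{eqn:roots} satisfy \eqref{eqn:mixed}.
\end{proposition}

\begin{proof}
Let $v$ be a variable, and regard $v_k=vu_k^{-2}$ as having color $k$. We work with lower triangular $\BZ\times\BZ$ matrices, whose entries are operators on $K$ depending rationally on $v$. For $g$ in one variable of color $a$, put:
$$
\Delta(g)=g^+\cdot\Id+\sum_{k\equiv a}g(v_k)\Psi_a(v_k)E_{k+1,k}
$$
This extends to an algebra homomorphism on $\CA$. Indeed, if $R=g_1*\dots*g_r$, then the $(l,k)$ entry of $\Delta(g_1)\cdots\Delta(g_r)$, expanded at $v=0$ or $v=\infty$, is:
\begin{equation}\label{eqn:delta}
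\left(\frac{R(\bz,v_k,\dots,v_{l-1})}{\prod_{k\leq a<l}\zeta(\bz,v_a)\prod_{k\leq a<b<l}\zeta(v_b,v_a)}\right)^+\Psi_k(v_k)\cdots\Psi_{l-1}(v_{l-1})
\end{equation}
To see this, note that $\zeta(v_{a-1},v_a)=0$ kills all but one relative order of the $v_a$, whereas $\zeta(v_b,v_a)$ is finite and non-zero for $b>a$.

Take $R=S_{[i;j)}[1]$ in \eqref{eqn:delta}. As $v\to\infty$, the links kill every term in which the $v_a$ do not occupy an initial segment of $z_i,\dots,z_{j-1}$. As $v\to0$, they must occupy a final segment. The link between $v_{a-1}$ and $v_a$ equals $\theta_a$. So both limits have diagonal entries $e_{[i;j)}$, and for $1\leq r\leq j-i$:
\begin{equation}\label{eqn:limits}
\begin{aligned}
\Delta(S_{[i;j)}[1])_{k+r,k}\big|_{v=\infty}&=\frac{\delta_{k\equiv i}}{\theta_{k+1}\cdots\theta_{k+r-1}}\,e_{[i+r;j)}\frac{\psi_{i+r}}{\psi_i}\\
\Delta(S_{[i;j)}[1])_{k+r,k}\big|_{v=0}&=\frac{\delta_{k\equiv j-r}}{\theta_{k+1}\cdots\theta_{k+r-1}}\,\frac{\psi_k}{\psi_{k+r}}e_{[i;j-r)}
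\end{aligned}
\end{equation}

Now define a unitriangular matrix $J(v)$ by:
$$
J_{lk}=T_{[k;l)}\left[\frac1{1-v_k/z_k}\right]^-\qquad(k<l)
$$
expanded at $v=0$. By Proposition \ref{prop:eval}, it is rational in $v$, and $J(\infty)=\Id$. We claim that $J\Delta(R)J^{-1}$ has Laurent polynomial coefficients for every $R\in\CA$.

First apply \eqref{eqn:comm} to $J_{lk}$, and consider the terms in which $w$ takes the place of $z_b$. If $b<l-1$, the link between $z_b$ and $z_{b+1}$ kills $\mathrm{CT}_{w=\infty}$. If $b>k$, the link between $z_{b-1}$ and $z_b$ kills $\mathrm{CT}_{w=0}$. For $b=k$, taking $\mathrm{CT}_{w=0}$ against $\sum_{r\geq0}(v_k/w)^r$ sets $w=v_k$, and this turns the first link into $1-v_{k+1}/z_{k+1}$. We obtain:
$$
[J_{lk},e_a]=\delta_{a\equiv l-1}\Psi_a(\infty)J_{l-1,k}-\delta_{a\equiv k}J_{l,k+1}\Psi_a(v_k)
$$
For $g=1$ of color $a$, this says that $J\Delta(g)J^{-1}=\Delta(g)|_{v=\infty}$, which is constant.

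Next fix a sign, and let $h$ act on $|\bla\rangle$ by the sum of $\chi_\sq^{\pm1}$ over boxes of color $a$. Choose Laurent polynomials $h_k(v)$ with $h_{k+1}-h_k=\delta_{k\equiv a}v_k^{\pm1}$, and put $H=h\cdot\Id+\mathrm{diag}(h_k)$. Then $[H,\Delta(g)]=\Delta(z^{\pm1}g)$ for $g$ of color $a$, and:
$$
[J,H]_{lk}=T_{[k;l)}\left[\frac{\sum_{k\leq b<l,\ b\equiv a}(z_b^{\pm1}-v_b^{\pm1})}{1-v_k/z_k}\right]^-
$$
Write $\hat z_b=u_b^2z_b$ and $\hat z_{k-1}=v$. We have:
$$
z_b-v_b=u_b^{-2}\sum_{r=k}^b\hat z_r\Big(1-\frac{\hat z_{r-1}}{\hat z_r}\Big),\qquad z_b^{-1}-v_b^{-1}=-\frac{z_b-v_b}{z_bv_b}
$$
The $r$--th term cancels a link, or the denominator $1-v_k/z_k$ if $r=k$. Its coefficient is a Laurent monomial in $v,z_r,z_b$ which does not depend on $k$. Hence $[J,H]_{lk}=\sum_rP_{lr}J_{rk}$, where $P_{lr}$ is a Laurent polynomial in $v$ whose coefficients are operators $T_{[r;l)}[\,\cdot\,]^-$. So $JHJ^{-1}=H+P$ is a Laurent polynomial. This proves the claim for the generators of $\CA$, and hence for all of $\CA$.

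By Proposition \ref{prop:chains}, the claim applies to $R=S_{[i;j)}[1]$. In this case $J\Delta(R)J^{-1}$ is also regular at $0$ and $\infty$, so it is constant:
$$
J(0)\cdot\Delta(R)|_{v=0}=\Delta(R)|_{v=\infty}\cdot J(0)
$$
By \eqref{eqn:limits}, the $(l,k)$ entry of this equality, multiplied by $\theta_k\cdots\theta_{l-1}$, is \eqref{eqn:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Subsection \ref{sub:critk} and Proposition \ref{prop:mixed}, Proposition \ref{prop:verma}(b) applies to $K$. Theorem \ref{thm:geom} below shows that the action is geometric.
\end{proof}

\section{Geometric correspondences}

\subsection{}
Consider a point $V^+\in\CM_{\bd+[i;j)}$, together with a graded subspace $U\subset V^+$ of degree $[i;j)$ which is preserved by $X,Y,Z$ and killed by $B$. Then $V^-=V^+/U$ is a point of $\CM_\bd$.

\begin{definition}
The \textbf{fine correspondence} $\fZ_{[i;j)}$ parametrizes such data with a graded flag $U=U_i\supset\dots\supset U_j=0$, where $\CL_a=U_a/U_{a+1}$ is a line of color $a$. We require that $X,Y$ preserve the flag, and that $ZU_a\subset U_{a-1}$ for $a>i$.

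The \textbf{eccentric correspondence} $\ofZ_{[i;j)}$ uses instead a flag $0=U_i\subset\dots\subset U_j=U$, where $\CL_a=U_{a+1}/U_a$ is a line of color $a$. We require that $X,Z$ preserve the flag, and that $YU_a\subset U_{a+1}$ for $a<j$.
\end{definition}

Both are free quotients of open subsets of vector spaces, hence smooth. Let $\pi_\pm$ be the maps which remember $V^\pm$. The map $\pi_+$ is projective, and $\pi_-$ is smooth.

\subsection{}
On either correspondence, let $x_a^s$ be the scalar induced by $X_a^s$ on $\CL_a$. Let $o_a$ be the composition $\CL_{a-1}\to\CL_a\to\CL_{a-1}$ induced by $Y$ and $Z$. Computing traces on $U$ gives:
$$
\pi_+^*W-\pi_-^*W=\sum_{i<a<j}s_ao_a(x_a^{s_a}-x_{a-1}^{s_a})-\sum^{s_a\neq s_{a+1}}_{i\leq a<j}s_ax_a^+x_a^-
$$
This is a signed sum of the products of consecutive terms in the list:
\begin{equation}\label{eqn:list}
x_i^{s_i},\ x_i^{s_{i+1}},\ o_{i+1},\ x_{i+1}^{s_{i+1}},\ x_{i+1}^{s_{i+2}},\ o_{i+2},\ \dots,\ x_{j-1}^{s_j}
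\end{equation}
where a repeated function is listed only once. The list has $2\gamma_{ij}-1$ terms, whose weights alternate between $q_i^2$ and $q_i^{-2}$. Let $\xi_b$, $1\leq b\leq\lfloor\gamma_{ij}\rfloor$, be the terms of weight $q_i^2$, and write the sum as $\sum\xi_b\eta_b$. It has the Koszul factorization:
$$
\CS=\bigotimes_b\Big(q_i^2\CO\xrightarrow{\ \xi_b\ }\CO\xrightarrow{\ \eta_b\ }q_i^2\CO\Big)
$$
On the support of $\CS$, all $\xi_b$ and $\eta_b$ vanish, and hence so do all the functions \eqref{eqn:list}.

Consider the summand of $S_{[i;j)}[1]$ (resp. $T_{[i;j)}[1]$) multiplied by $\prod_a\tau_+(z_a)\zeta(z_a,V^-)$, where $z_a=\CL_a$ and $V^-$ stands for its Chern roots. Writing each linear factor as a signed monomial times $1-\omega$, and collecting the monomials, we obtain a signed line bundle $\mathcal K$ on $\fZ_{[i;j)}$ (resp. $\ofZ_{[i;j)}$).

\begin{theorem}\label{thm:geom}
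The operator on $\Kint$ given by:
$$
\alpha\mapsto\pi_{+*}\big(g(\CL_i,\dots,\CL_{j-1})\otimes\mathcal K\otimes\CS\otimes\pi_-^*\alpha\big)
$$
acts on $K$ as $(1-q_i^2)^{\lfloor\gamma_{ij}\rfloor}S_{[i;j)}[g]^+$ for the fine correspondence, and as $(1-q_i^2)^{\lfloor\gamma_{ij}\rfloor}T_{[i;j)}[g]^+$ for the eccentric one.

In particular, take $g=1$. Up to signed monomials, $\tilde e_{[i;j)}$ is the fine operator, and $\tilde f_{[i;j)}$ is the adjoint of the eccentric operator for the Euler pairing twisted by a line bundle.
\end{theorem}

\begin{proof}
A $\sT$--fixed point of the correspondence above $\bla$ is a coordinate flag. It is therefore given by some $\bmu\subset\bla$ and an allowed labeling of $\blamu$. By Proposition \ref{prop:eval}, the map $\pi_+$ embeds the fixed component through this point as the locus where all passive bonds starting in $\blamu$ vanish. On this component $\pi_-$ is smooth, and $\pi_-^{-1}(\Lambda_\bmu)$ is identified with $\Lambda_\bla$. So pull-back and push-forward on the fixed loci send $[\CO_{\Lambda_\bmu}]$ to $[\CO_{\Lambda_\bla}]$.

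The differentials of $\CS$ vanish on the fixed locus, so $\CS$ restricts to $(1-q_i^2)^{\lfloor\gamma_{ij}\rfloor}$. The localization formula contributes $\wedge'$ of the difference between $T_\bla^\vee$ and the cotangent character of the correspondence. This difference consists of the arrow entries which are required to vanish, minus the gauge entries which move the flag. Together with $g$ and $\mathcal K$, this is precisely the contribution of our labeling to \eqref{eqn:plus}.

Finally, $(-1)^{n_\bla}\wedge'(T_\bla^\vee)/\mathsf N_\bla$ is the restriction of a signed product of powers of the $\det V_a$, twisted by a character, times one factor $\hbar$ for each diagonal entry of a loop. An arc has $2\gamma_{ij}-(j-i)$ such entries. By \eqref{eqn:euler} and \eqref{eqn:minus}, the adjoint in question is a signed monomial times $\hbar^{\lfloor\gamma_{ij}\rfloor-2\gamma_{ij}}f_{[i;j)}=\tilde f_{[i;j)}$.
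\end{proof}

\subsection{}
Fix $\bd$, and choose a generic cocharacter $\rho$ of $\sT'$ for which all $p_a$ have positive degree. Thus $\CM_\bd^\rho=\CM_\bd^{\sT'}$, and the only weights of degree $0$ that we will meet are powers of $q$. We take limits in the direction in which functions of positive degree tend to $0$. The following is proved in the Appendix.

\begin{proposition}\label{prop:free}
The $\Zu$--module $\Kint$ is free, and so it embeds in $K$.
\end{proposition}

On $F_\bla$ we have $B=0$, and $W$ is linear in the passive arrows. Hence $W$ vanishes on their zero locus in $F_\bla$, and on the closure of the attracting set of this locus. Let $\beta_\bla\in\Kint$ be the structure sheaf of that closure. By the Bia{\l}ynicki-Birula theorem, the matrix $\langle\bmu|\beta_\bla\rangle$ is triangular, for the order given by the $\rho$--weights of an ample line bundle, and:
$$
\langle\bla|\beta_\bla\rangle=\wedge'(T^\vee_{\bla,<0})\cdot\wedge'(C_\bla)
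$$
Here $T^\vee_{\bla,<0}$ is the part of negative degree, and $C_\bla$ is the character of the degree $0$ entries of the passive arrows.

\begin{proof}[Proof of Theorem \ref{thm:int}]
\emph{Step 1: every product of $\tilde e$'s sends $\vac$ into $\Kprop$.} By Theorem \ref{thm:geom} and the description of the support of $\CS$, the resulting class is represented by a factorization supported on critical points where $B=0$, and where $Y$ and the loops are nilpotent. Formulas \eqref{eqn:moves} hold at such points. They show that a path of length $r$ sends $A_k$ either to $0$ or to some $v_{x,y}$ with $2x+y\geq r$. So all long paths act by $0$. The support thus lies in the fiber over the origin of the affine quotient, which is projective.

It follows that $D=\det\big((\tilde e_\bmu\vac,\beta_\bla)\big)_{\bla,\bmu\vdash\bd}$ lies in $\Zu$. We will show that it is a unit. By \eqref{eqn:euler} and triangularity, $D=\pm\det G$, where:
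$$
G_{\bla\bmu}=\langle\bla|\tilde e_\bmu\vac\cdot\frac{\wedge'(C_\bla)}{\wedge'(T^\vee_{\bla,\geq0})}
$$

\emph{Step 2: $D$ is homogeneous.} For a rational function, let $\deg^+$ and $\deg^-$ be its top and bottom $\rho$--degree, both additive under products. Call $\deg^+-\deg^-$ the width. By \eqref{eqn:plus}, $\langle\bla|\tilde e_\bmu\vac$ is a power of $\hbar$ times a sum, over allowed labelings, of terms $\Theta/\prod'(\text{links})$. Here $\Theta$ is the primed product of all $\tau_+(\chi_\sq)$ and of one factor $\zeta(\chi_\sq,\chi_{\sq'})$ for each unordered pair of boxes. Swapping the arguments of $\zeta$ does not change $\deg^\pm$, so $\deg^\pm\Theta$ depends only on $\bla$.

The entries from $\sq$ to $\sq'$ and from $\sq'$ to $\sq$ have opposite degrees. The entries of $A$ have degree $\leq0$, and those of $B$ have degree $>0$. Consequently, $\wedge'(T^\vee_{\bla,\geq0})$ has the same width as $\Theta$. Their ratio $\Theta/\wedge'(T^\vee_{\bla,\geq0})$ therefore has $\deg^+=\deg^-$, and we call this number $\delta_\bla$.

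The inverse of a link $1-\omega$ has $\deg^+\leq0\leq\deg^-$, with $\deg^-=0$ if and only if $\deg\omega\geq0$. Hence $\deg^+G_{\bla\bmu}\leq\delta_\bla\leq\deg^-G_{\bla\bmu}$. Since $D$ is a Laurent polynomial, it is homogeneous of degree $\sum\delta_\bla$. Moreover $D=\pm\det G^0$, where $G^0_{\bla\bmu}$ is the term of degree $\delta_\bla$ in the expansion of $G_{\bla\bmu}$ in increasing degrees. Only labelings in which every link has $\deg\omega\geq0$ contribute to it.

\emph{Step 3: $G^0$ is triangular.} Let $y_a$ be the row of the box labeled $z_a$, in the chain of a column $[i;j)$ of $\bmu$. The condition on the links says that $y_a\geq y_{a-1}+1$, so $y_a\geq a-i$. Thus $G^0_{\bla\bmu}=0$ unless the sum of the row indices of all boxes is at least as large for $\bla$ as for $\bmu$. If the sums are equal, then $y_a=a-i$ throughout, and the colors force each chain $[i;j)$ to lie in $\lambda^i$. Then $\bla=\bmu$. Since the shape after each chain is admissible, the only contributing labeling fills in the columns one at a time, from left to right.

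\emph{Step 4: the diagonal entries of $G^0$ are units.} Factors $1-\omega$ with $\deg\omega\neq0$ contribute signed monomials, so we only need the entries of degree $0$. These stay within a single $\lambda^k$; put $t=q_k^2$. Apart from the power of $\hbar$ in $\tilde e_\bla$, we must compute $\wedge'(C_\bla)/\wedge'(E)$. Here $E$ is the character of the degree $0$ arrow entries which are not forbidden, including those of $A$, minus the degree $0$ gauge entries which preserve the flag.

Within one column $[i;j)$, the non-trivial weights in $E$ are those of \eqref{eqn:list}. The passive ones cancel against $C_\bla$. The others give $(1-t)^{-\lfloor\gamma_{ij}\rfloor}$, which cancels the power of $\hbar$ up to a unit.

Now take columns $x<x'$. Let $h$ be the height of column $x'$, and put $\omega=t^{x-x'}$ and $\sigma_y=s_ks_{k+y}$. The character $E$ contains the entries from $x$ to $x'$, and the passive ones among them cancel against $C_\bla$. The $h$ gauge entries and the $h-1$ entries of $Y$ leave a factor $1-\omega$. What remains is:
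\begin{itemize}
\item in the denominator, the active entries of $X,Z$ from $x$ to $x'$, of weight $t\omega$;
\item in the numerator, the passive entries from $x'$ to $x$, of weight $(t\omega)^{-1}$.
\end{itemize}
The former outnumber the latter by:
$$
\sum_{y=0}^{h-1}\frac{\sigma_y+\sigma_{y+1}}2+\sum_{y=1}^{h}\frac{1-\sigma_y}2-\sum_{y=1}^{h-1}\frac{1+\sigma_y}2=1
$$
The first sum counts loops, and the other two count entries of $Z$. For the term $y=h$ we used admissibility: if $\sigma_h=-1$, then column $x$ is strictly taller than column $x'$.

So up to a unit, the pair of columns contributes $(1-t^{x-x'})/(1-t^{x+1-x'})$. The primed product over $x<x'$ is $1-t^{-x'}$. This cancels against the entry of $A_k$ in column $x'$. We conclude that $D$ is a unit.

\emph{Step 5: conclusion.} The families $\tilde e_\bmu\vac\in\Kprop$ and $\beta_\bla\in\Kint$ are bases of $K$, and their pairing matrix is invertible over $\Zu$. Since $(\Kprop,\Kint)\subset\Zu$, they are $\Zu$--bases of $\Kprop$ and $\Kint$, and the pairing is perfect. By Step 1, the $\tilde e$'s preserve $\Kprop$.

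For all real $a,b,\delta$ we have $\lfloor a-\delta\rfloor+\lfloor b+\delta\rfloor\leq\lfloor a\rfloor+\lfloor b\rfloor+1$. The correction terms of \eqref{eqn:mixed} carry a factor $\hbar$, so this relation has coefficients in $\BZ[q^{\pm1}]$ when written in terms of $\tilde e,\tilde f$. Hence the $\tilde f$'s also preserve $\Kprop$.

Finally, if $q^4-1$ is invertible in $\Bbbk$, we obtain a homomorphism $M_\Bbbk\to\Kprop\otimes\Bbbk$. It sends the spanning set of Proposition \ref{prop:verma}(a) to a basis, so it is an isomorphism.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
We treat $S$ by induction on the length, the case of length $1$ being trivial. Modulo $\CA$, the element $S_{[i;j+1)}[g]$ depends only on the restriction of $g$ to the curve where all the links vanish. So it is enough to treat $\Sigma_j(\nu)=S_{[i;j+1)}[z_j^\nu]$ for $\nu\in\BZ$, with $j-i\geq1$ fixed. We write $\doteq$ for equality up to a non-zero scalar independent of $\nu$.

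Let $w$ have color $j$. For $b\equiv j$ with $i-1\leq b\leq j$, put:
$$
P_b=\zeta^Z(w,z_{b-1})\zeta^X(w,z_b)\zeta^Y(w,z_{b+1}),\qquad P_b'=\zeta^Y(z_{b-1},w)\zeta^X(z_b,w)\zeta^Z(z_{b+1},w)
$$
omitting the factors which involve a variable $z_a$ with $a\notin\{i,\dots,j-1\}$. We claim that:
\begin{equation}\label{eqn:swap}
\Sym_{z_b,w}[P_b/w]\doteq\Sym_{z_b,w}[P_b'/w]\qquad\text{for }i\leq b<j
\end{equation}
Rescale each $z_a$ by $u_a^2$ and $w$ by $u_b^2$. Write $x,z,x'$ for $z_{b-1},z_b,z_{b+1}$, and put $t=q_b^2$, $t'=q_{b+1}^2$. Then:
$$
P_b\doteq\zeta^X(w,z)(w-tx)(w-x'),\qquad P'_b\doteq\zeta^X(z,w)(w-x)(t'w-x')
$$
If $t'=t$, both sides of \eqref{eqn:swap} are proportional to:
$$
t(z+w)\Big(1+\frac{xx'}{zw}\Big)-(1+t)(tx+x')
$$
If $t'=t^{-1}$, the numerator of $\zeta^X$ is symmetric, and both sides are proportional to this numerator times $1-txx'/(zw)$. If $b=i$, the variable $x$ is absent, and we take the coefficient of $x$ in these identities. This proves \eqref{eqn:swap}.

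Let $\Omega$ be the summand of $S_{[i;j)}[z_{j-1}^\nu]$. Then, modulo $\CA$:
$$
\Sym\Big[\Omega P_j'\prod_{b<j}P_b\Big]\doteq S_{[i;j+1)}\big[z_{j-1}^{\nu-1}\zeta^Y(z_{j-1},z_j)\big]\doteq(p_jq_j)^{-2\nu}\Sigma_j(\nu)
$$
On the left, replace $P_b$ by $P_b'$ for $b=j-N,j-2N,\dots$ in turn, as long as $b\geq i$. This is permitted by \eqref{eqn:swap}, because at each step the product of all the other factors is $z_b$ times a function symmetric in $z_b$ and $w$.

If $j\not\equiv i-1$, we end with a multiple of $S_{[i;j)}[z_{j-1}^\nu]*S_{[j;j+1)}[1]\in\CA$, and we are done. If $j\equiv i-1$, the factor $P_{i-1}$ remains, and we end with a multiple of:
$$
S_{[i-1;j)}\big[z_{j-1}^\nu\zeta^Y(z_{i-1},z_i)/z_{i-1}\big]\doteq\Sigma_{j-1}(\nu)\mod\CA
$$
Repeating this $N$ times gives $(1-C\kappa^\nu)\Sigma_j(\nu)\in\CA$, where $\kappa=\prod_{a=1}^Np_a^2q_a^2$ and $C$ is independent of $\nu$. So $\Sigma_j(\nu)\in\CA$ for all $\nu$, with at most one exception. Multiplication by the sum of the variables of color $j$ is a derivation which preserves $\CA$. Modulo $\CA$, it sends $\Sigma_j(\nu-1)$ to $(1+\kappa^{-1}+\cdots)\Sigma_j(\nu)$, where the sum has $(j+1-i)/N$ terms. This settles the exceptional value.

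The substitution $a\mapsto-a$ on colors, combined with $p_a\mapsto(p_aq_a)^{-1}$, exchanges $\zeta^Y$ with $\zeta^Z$ and $S$ with $T$, up to signs. So the same proof applies to $T$, with $\kappa=\oq^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eval}]
In the full $k$--th quadrant, list the bonds between two adjacent columns from bottom to top, in the order $X_k^{s_k},X_k^{s_{k+1}},Z_{k+1},X_{k+1}^{s_{k+1}},\dots$, omitting repetitions. They alternate between active and passive, starting with an active one. Two consecutive bonds form a cycle of type $X^+X^-$, or together with one $Y$--bond a cycle of type $ZXY$ or $ZYX$. If a passive bond lies in $\blamu$, then so do both of its cycles, since the rest of each cycle is a path of active bonds between its endpoints.

Every labeling forbids some bond of each such cycle. To see this, order the variables so that the summand contains $\zeta(\text{later},\text{earlier})$. A bond which is not forbidden goes forward, except that within one chain either $Z$ or $Y$ (but not both) may go one step back. A cycle with no forbidden bond would thus stay in one chain, with at least two forward moves and at most one step back. This is impossible. In particular, an allowed labeling forbids all the passive bonds.

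Now substitute $\chi_\sq\varepsilon^{x(\sq)}$. The denominators of the summand do not vanish at $\varepsilon=1$. A labeling which forbids a $Y$--bond contributes $0$ identically. Any other forbidden bond contributes a simple zero at $\varepsilon=1$, and for a passive bond this factor is exactly $1-\varepsilon$.

It remains to show that a labeling which forbids no $Y$--bond, and is not allowed, forbids more than $r$ bonds. This is clear if it forbids all the passive bonds. Otherwise, both neighbors in the list of any unforbidden passive bond are forbidden. Send each passive bond to itself if it is forbidden, and to its upper neighbor if not. This is an injection into the set of forbidden bonds. It misses the lower neighbor of a lowest unforbidden passive bond, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
At a critical point, any path with more $Z$'s than $Y$'s kills every $A_k$. Indeed, by \eqref{eqn:crit} we may move its rightmost $Z$ to the right, until it either combines with a $Y$ or reaches $A_k$. By stability, any cycle with more $Z$'s than $Y$'s is therefore nilpotent. So all generators of negative degree of the ring of functions on the affine quotient vanish at this point. As $\CM_\bd$ is projective over that quotient, the critical locus lies in the closed set of points which have a limit under $\rho$.

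Remove the attracting sets of the components $F\subset\CM_\bd^\rho$ one at a time, in an order for which each is closed in what remains. Facts (1) and (4) of Subsection \ref{sub:critk} show that $K_\sT(\CM_\bd,W)$ is filtered by quotients of the $K_\sT(F,W)$. These vanish unless $F=F_\bla$.

We may replace $F_\bla$ by the neighborhood of $\mathbb{A}_\bla$ on which the active arrows already generate $V$. This is a vector bundle over the zero locus of the passive arrows. The function $W$ is linear on its fibers, and is identically zero exactly on the fibers over $\mathbb{A}_\bla$. Away from $\mathbb{A}_\bla$, the hypersurface $W^{-1}(0)$ is thus a vector bundle over a smooth base. By excision, its Grothendieck group of coherent sheaves is generated by vector bundles, together with sheaves on the affine space lying over $\mathbb{A}_\bla$. By (1), the module $K_\sT(F_\bla,W)$ is generated by one element. (If $W=0$ on $F_\bla$, then $F_\bla=\mathbb{A}_\bla$ and this is clear.)

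So $K_\sT(\CM_\bd,W)$ is generated by $\#\{\bla\vdash\bd\}$ elements. This number is also its rank, and hence the module is free.
\end{proof}

\end{document}
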